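\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Unitarity bounds on the decays of $Z_c(3900)$ and $Z_c(4020)$ into $h_c\pi$ and $J/\psi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$Z_c(4020)$ is prominent in the $h_c\pi$ spectrum and faint in $J/\psi\pi$, while $Z_c(3900)$ behaves in the opposite way. We study whether mixing of $D\bar D^*$ and $D^*\bar D^*$ molecules can produce this pattern. The mesons interact through a separable potential which may break heavy quark spin symmetry by any amount. For a real constant potential we obtain the ratios of the decay couplings in closed form, in terms of the range, two scattering lengths and the coupling of $Z_c(4020)$ to $D\bar D^*$. Unitarity limits the mixing, so that for two threshold states $Z_c(3900)$ cannot decouple from $h_c\pi$. We also derive bounds for absorptive and energy-dependent potentials. The present limit on $Z_c(3900)\to h_c\pi$ is compatible with the molecular picture. The recently measured rate of $Z_c(4020)\to J/\psi\pi$, however, is seven times below the bound for a real potential and more than two times below the bound with absorption. This points to spin symmetry breaking in the $J/\psi\pi$ transition itself.
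\end{abstract}

\maketitle

\section{Introduction}

A charged state in the charmonium region contains at least four quarks, and its decays are the main evidence on how they are arranged. $Z_c(3900)$ has been observed in $J/\psi\pi$ and $D\bar D^*$ \cite{disc,JP,DD}, and $Z_c(4020)$ in $h_c\pi$ and $D^*\bar D^*$ \cite{hc,DsDs}. The search for $Z_c(3900)\to h_c\pi$ in Ref.~\cite{hc} gave only an upper limit. In 2026 BESIII established that $Z_c(4020)$ has $J^P=1^+$, like its partner, and found its $J/\psi\pi$ mode to be about 25 times weaker than its $h_c\pi$ mode \cite{joint}.

Each state lies close to an open-charm threshold, which suggests a pair of molecules. In the heavy quark limit such molecules, if unmixed, couple equally to any given hidden-charm channel \cite{Bondar,Vol13,He}. Their decays have been computed with meson loops \cite{Li,Esposito} and, by Ke and Li, in the light front model \cite{KeLi}. Ke and Li obtained $\Gamma(Z_c(4020)\to h_c\pi)/\Gamma(Z_c(3900)\to h_c\pi)\approx2.5$. They proposed that a continued absence of $Z_c(3900)$ from $h_c\pi$ would exclude the molecular assignment.

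That test neglects the mixing of the two channels. Voloshin described such mixing for the $Z_b$ states by one real angle, and related it to the decay of the upper state into the lower meson pair \cite{Vol17}. In his model a suitable angle removes each state from one hidden-flavor channel altogether. Unitary coupled-channel amplitudes were developed in Refs.~\cite{Mehen,Guo16}, and their threshold line shapes were classified in Refs.~\cite{Dong,Zhang}. The closest work on the present question is that of Ye, Zhang, Niu and Wang \cite{Ye}. They fitted the $Z_c$ spectra with separable interactions and attributed the selective decays to a breaking of heavy quark spin symmetry (HQSS), located mainly in the forces between the charmed mesons.

A fit gives one set of parameters. To test the molecular assignment one needs to know what \emph{all} choices of these forces can give. In this work we eliminate the potential in favor of observables. We find that the $D^*\bar D^*$ admixture in $Z_c(3900)$ is fixed, up to a sign, by the decay $Z_c(4020)\to D\bar D^*$, and that it stays bounded however strongly the channels are coupled. This leads to a closed formula for the decay ratios, Eq.~(\ref{exact}), and to the bounds (\ref{pos}), (\ref{neg}), (\ref{ceiling}), (\ref{general}) and (\ref{triangle}). To our knowledge these results are new. The scattering framework is the standard one of Refs.~\cite{Guo16,Ye}.

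Section II sets up the amplitudes for $Z_c(3900)$. Section III treats $Z_c(4020)$ and derives the relations between the two states. They are compared with data in Section IV and discussed in Section V. The form factor and the vertices are given in the appendices.

\section{The strong decay $Z_c(3900)\to h_c+\pi$}

Let $i=1,2$ label the S-wave $D\bar D^*$ and $D^*\bar D^*$ channels with $I^G(J^P)=1^+(1^+)$. Their thresholds are $E_i$ and their relative momenta are $k_i(E)$. We neglect isospin breaking and the $D^*$ width, and write
\begin{equation}
k_1(E_2)=k=0.523~{\rm GeV},\qquad k_2(E_1)=i\kappa,\quad \kappa=0.533~{\rm GeV}.
\end{equation}
Every vertex of a charmed meson pair carries a smooth real form factor $F(p)$, with $F(0)=1$ and $F(k)>0$. The loop function is
\begin{equation}
G(k_i)=\frac2\pi\int_0^\infty\frac{p^2F^2(p)\,dp}{p^2-k_i^2-i0}=G(0)+ik_i+O(k_i^2).
\label{loop}
\end{equation}
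It is real at and below threshold, and $\im G(k)=kF^2(k)$.

A hidden-charm channel $\alpha$ couples to the two meson pairs through the vector $v_\alpha n_\alpha$. Here $n_\alpha=(1,\lambda_\alpha)^T$, and $v_\alpha$ and $\lambda_\alpha$ are real constants. We write $\alpha=h$ for $h_c\pi$ and $\alpha=\psi$ for $J/\psi\pi$. If these transitions respect HQSS, then (Appendix B)
\begin{equation}
\lambda_h=1,\qquad\lambda_\psi=-1 .
\label{hqss}
\end{equation}
As in Refs.~\cite{Guo16,Ye}, the hidden-charm channels do not interact directly among themselves. Eliminating them from the Lippmann--Schwinger equation gives
\begin{align}
T&=W+W\hat GT,\qquad \hat G={\rm diag}\big(G(k_1),G(k_2)\big),\label{LS}\\
W(E)&=V(E)+\sum_\alpha v_\alpha^2G_\alpha(E)\,n_\alpha n_\alpha^T,\label{W}\\
T_{\alpha j}&=v_\alpha n_\alpha^T(1+\hat GT)e_j .\label{Talpha}
\end{align}
Here $e_j$ are the unit vectors, and $\im G_\alpha=\Phi_\alpha\ge0$ is the phase space of channel $\alpha$. The matrix $V$ is real and symmetric. \emph{No spin symmetry is imposed on $V$.} The scattering lengths are $a_i=T_{ii}(E_i)$, so that a shallow bound state has $a_i<0$.

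We need a definition of the couplings that does not depend on the production process or on the presence of a pole. The threshold cusp provides one \cite{Wigner,Dong}. Let $c$ run over all channels, with $F_c=F(k_c)$ for open charm and $F_c=1$ otherwise. A source $P_c$ gives the amplitude $A_c=P_c+F_c\sum_{c'}T_{cc'}J_{c'}$, where $J_{c'}$ is the loop containing the source. If the source is regular at $E_j$, the only terms linear in $k_j$ are $\delta J_j=ik_jP_j$ and $\delta T_{cc'}=ik_jT_{cj}T_{jc'}$. Hence
\begin{equation}
A_c(E)=A_c(E_j)+ik_j\,F_cT_{cj}(E_j)\,A_j(E_j)+O(k_j^2).
\end{equation}
The relative strengths of the cusps in different channels are thus independent of the source. We define the couplings of $Z_c(3900)$ and $Z_c(4020)$ by
\begin{equation}
g_c=F_cT_{c1}(E_1),\qquad g'_c=F_cT_{c2}(E_2),
\end{equation}
and use only their ratios. When a structure is described by a Flatt\'e term and a smooth background, these are the ratios of the Flatt\'e couplings.

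At $E_1$ consider the short-distance wave function $x=(1+\hat GT)e_1$. Its components are $x_1=1+G(0)a_1$ and $x_2=G(i\kappa)T_{21}$, and Eq.~(\ref{LS}) says that $Wx=(a_1,T_{21})^T$. In terms of the $D^*\bar D^*$ admixture $\eta=x_2/x_1$,
\begin{equation}
W(E_1)\begin{pmatrix}1\\ \eta\end{pmatrix}=\begin{pmatrix}L_1\\ L_2\eta\end{pmatrix},
\qquad L_1=\frac1{G(0)+1/a_1},\quad L_2=\frac1{G(i\kappa)} .
\label{Z}
\end{equation}
Equation (\ref{Talpha}) then gives the decay amplitude of $Z_c(3900)$,
\begin{equation}
\frac{g_\alpha}{g_1}=\frac{v_\alpha}{L_1}\,(1+\lambda_\alpha\eta).
\label{gZ}
\end{equation}
The $h_c\pi$ mode would vanish for $\eta=-1$. Since the $D^*\bar D^*$ channel is closed at this energy, $\eta$ cannot be measured directly. We shall obtain it from the heavier state.

\section{The strong decay $Z_c(4020)\to h_c+\pi$}

Only the $1^+$ assignment has to be considered. The isovector $0^+$ and $2^+$ S-wave states, also treated in Ref.~\cite{KeLi}, have $G$ parity $-1$ and cannot decay into $h_c\pi$ in the isospin limit.

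At $E_2$ we take $x'=(1+\hat GT)e_2$ and $\eta'=x_1'/x_2'$. The steps of Section II give
\begin{equation}
W(E_2)\begin{pmatrix}\eta'\\ 1\end{pmatrix}=\begin{pmatrix}L_1'\eta'\\ L_2'\end{pmatrix},
\qquad L_1'=\frac1{G(k)},\quad L_2'=\frac1{G(0)+1/a_2},
\label{Zp}
\end{equation}
\begin{equation}
\frac{g'_\alpha}{g'_2}=\frac{v_\alpha}{L_2'}\,(\lambda_\alpha+\eta').
\label{gZp}
\end{equation}
The $D\bar D^*$ channel is open here, so the size of the admixture follows from an observable $\tau$:
\begin{equation}
t\equiv|\eta'|=\frac{|L_2'G(k)|}{F(k)}\,\tau,\qquad \tau=\left|\frac{g_1'}{g_2'}\right| .
\label{t}
\end{equation}
We compare the two states through
\begin{equation}
X_\alpha\equiv\frac{|g_\alpha/g_1|}{|g'_\alpha/g'_2|}
=d\left|\frac{1+\lambda_\alpha\eta}{\lambda_\alpha+\eta'}\right|,
\qquad d=\left|\frac{L_2'}{L_1}\right| .
\label{X}
\end{equation}
The unknown $v_\alpha$ has canceled. Unmixed molecules with $a_1=a_2$ and $|\lambda_\alpha|=1$ have $X_\alpha=1$.

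Let $Q=-\im L_1'>0$ and define
\begin{equation}
\sigma-i=\frac{L_1'-L_1}{Q},\qquad \omega=\frac{L_2-L_2'}{Q},\qquad
\rho=\re\omega,\qquad B=\frac{|\sigma-i|}{\rho}.
\label{defs}
\end{equation}
These numbers and $d$ depend only on $F$, $a_1$ and $a_2$. We assume that $L_1$ and $L_2'$ are finite and nonzero and that $\rho>0$. For a short range and large scattering lengths one has $\sigma\approx0$ and $\rho\approx B\approx d\approx1$ (Appendix A).

Multiply Eq.~(\ref{Zp}) from the left by $(1,\eta)$ and Eq.~(\ref{Z}) by $(\eta',1)$, and subtract. Because $W$ is symmetric,
\begin{equation}
(\sigma-i)\,\eta'-\omega\,\eta=\zeta,\qquad
\zeta=\frac1Q\,(1,\eta)\big[W(E_2)-W(E_1)\big]\begin{pmatrix}\eta'\\1\end{pmatrix}.
\label{recip}
\end{equation}
This is the usual orthogonality argument for two solutions of a wave equation, applied at the two thresholds. For constant $W$ it gives $|\eta|\le Bt$.

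Reversing the sign of the state $|2\rangle$ reverses $\eta$, $\eta'$, $W_{12}$ and all $\lambda_\alpha$, and leaves Eq.~(\ref{defs}) unchanged. It is therefore enough to bound
\begin{equation}
Y=\left|\frac{1+\eta}{1+\eta'}\right| .
\end{equation}
The resulting range of $Y$ applies to $X_\alpha/d$ for every channel with $\lambda_\alpha=\pm1$.

\subsection{A real potential}

First let $W$ be real and constant. This is the case of a constant $V$ with the hidden-charm decays treated at lowest order, the order used in Ref.~\cite{KeLi}. At $E_1$ all entries of Eq.~(\ref{LS}) are real, so $a_1$, $\eta$ and $\sigma$ are real.

Multiplying Eq.~(\ref{Zp}) by $(\eta'^*,1)$ shows that $L_1't^2+L_2'$ is real. Thus $\im L_2'=Qt^2$, which is the optical theorem, and $\omega=\rho-it^2$. Equation (\ref{recip}) with $\zeta=0$ now determines both admixtures:
\begin{equation}
\eta'=\eta\,\frac{\rho-it^2}{\sigma-i},\qquad
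\eta^2=\frac{t^2(1+\sigma^2)}{\rho^2+t^4}.
\label{eta}
\end{equation}
With the vertices (\ref{hqss}) we obtain
\begin{equation}
\boxed{\;X_{h,\psi}^2=d^2\,\frac{(1+\sigma^2)\,(1\pm\eta)^2}{(\sigma\pm\rho\eta)^2+(1\pm t^2\eta)^2}\;}
\label{exact}
\end{equation}
where the upper sign belongs to $h_c\pi$. All three elements of the potential have been eliminated, and only the sign of $\eta$ is left open.

Since $\rho^2+t^4\ge2\rho t^2$, Eq.~(\ref{eta}) implies
\begin{equation}
\eta^2\le\frac{1+\sigma^2}{2\rho}\qquad\hbox{for every }t .
\label{cap}
\end{equation}
In the rest of this subsection we assume $1+\sigma^2<2\rho$, which holds for threshold states. Then $|\eta|<1$, and by Eq.~(\ref{gZ}) \emph{no amount of mixing decouples $Z_c(3900)$ from $h_c\pi$.}

To bound $Y$, write the first relation in Eq.~(\ref{eta}) as
\begin{equation}
\eta'={\rm sgn}(\eta)\,t\,(\sin\theta+i\cos\theta),\qquad
\theta=\arctan\sigma+\arctan(t^2/\rho).
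\label{phase}
\end{equation}
As $\arctan\sigma\le\theta<\pi$, we have $\sin\theta\ge-\epsilon$ with $\epsilon=\max(0,-\sigma)/\sqrt{1+\sigma^2}$. For $\eta\ge0$ it follows that $|1+\eta'|^2\ge1+t^2-2\epsilon t$, and so
\begin{equation}
\frac1{1+t}\le Y\le\frac{1+Bt}{\sqrt{1+t^2-2\epsilon t}}\le\sqrt{\frac{1+B^2}{1-\epsilon}}
\qquad(\eta\ge0).
\label{pos}
\end{equation}
The last step uses $2t\le1+t^2$ and $(1+Bt)^2\le(1+B^2)(1+t^2)$.

For $\eta<0$, Eq.~(\ref{phase}) gives $|1+\eta'|^2\le1+t^2+2\epsilon t$, which bounds $Y$ from below. For the upper bound put $w=W_{12}/Q$ and $p=\sigma+w(1+\eta)$. The first rows of Eqs.~(\ref{Z}) and (\ref{Zp}) give $\eta'=w/(\sigma+w\eta-i)$. Using $(1+\eta)(\sigma+w\eta)=\sigma+\eta p$ and the Cauchy--Schwarz inequality, we find
\begin{equation}
Y^2=\frac{(1+\eta)^2+(\sigma+\eta p)^2}{1+p^2}\le(1+\eta)^2+\eta^2+\sigma^2 .
\end{equation}
For $-1<\eta<0$ the first two terms on the right add up to less than one. Therefore
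\begin{equation}
\frac{1-Bt}{\sqrt{1+t^2+2\epsilon t}}\le Y\le\sqrt{1+\sigma^2}\qquad(\eta<0).
\label{neg}
\end{equation}
In particular, $\sigma=0$ and $\rho\ge1$ give $Y\le\sqrt2$ at any coupling strength.

In the model of Ref.~\cite{Vol17} one has instead $\eta'=-\eta$, and $Y$ is unbounded. The difference arises because the $D\bar D^*$ component of $Z_c(4020)$ is an outgoing wave. For short-range forces and small $t$, Eq.~(\ref{eta}) gives $\eta'\approx i\eta$. This component is then in quadrature with the main one and cannot cancel it.

\subsection{An absorptive potential}

Next let $W$ be constant but complex, so that the hidden-charm channels act to all orders with their loop functions frozen. If all $\lambda_\alpha=\pm1$, Eq.~(\ref{W}) gives $\im(W_{11}\pm W_{12})\ge0$. We put no limit on the strength of the absorption. Now $\sigma$ and $\eta$ are complex.

Let $u=W_{11}-W_{12}$. The first rows of Eqs.~(\ref{Z}) and (\ref{Zp}) read
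\begin{equation}
W_{12}(1+\eta)=L_1-u,\qquad W_{12}(1+\eta')=(L_1'-u)\,\eta' .
\end{equation}
The number $z=(L_1'-u)/Q$ has $\im z\le-1$, so $1/z$ lies in the disk with center $i/2$ and radius $1/2$. If $W_{12}=0$, then $\eta'=0$, hence $\eta=0$ and $Y=1$. Otherwise we divide the two equations:
\begin{equation}
tY=\left|1-\frac{\sigma-i}{z}\right|\le\frac{|\sigma+i|+|\sigma-i|}{2}\le K,
\qquad K=\sqrt{1+|\sigma|^2}.
\end{equation}
We also have $Y(1-t)\le|1+\eta|\le1+Bt$. Together these give $Y\le1+K+BK/Y$, that is,
\begin{equation}
Y\le\frac12\left[1+K+\sqrt{(1+K)^2+4BK}\right]\qquad\hbox{for every }t .
\label{ceiling}
\end{equation}
For $B=K=1$ the bound is $1+\sqrt2$.

\subsection{An energy-dependent potential}

For arbitrary $W(E)$, Eq.~(\ref{recip}) gives $|\eta|\le Bt+|\zeta|/\rho$. Thus, for $t<1$,
\begin{equation}
\frac{1-Bt-|\zeta|/\rho}{1+t}\le Y\le\frac{1+Bt+|\zeta|/\rho}{1-t}.
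\label{general}
\end{equation}
If $V$ is constant, the energy dependence comes only from the hidden-charm loops. Equations (\ref{W}), (\ref{gZ}) and (\ref{gZp}) then express $\zeta$ through the decay couplings:
\begin{equation}
\zeta=\frac{L_1L_2'}{Q}\sum_\alpha\big[G_\alpha(E_2)-G_\alpha(E_1)\big]\frac{g_\alpha}{g_1}\frac{g'_\alpha}{g'_2}.
\label{zeta}
\end{equation}

One relation survives even if nothing is known about $V(E)$, which may then contain compact states coupled to the meson pairs. By Eqs.~(\ref{hqss}) and (\ref{X}), $X_h|1+\eta'|=d|1+\eta|$ and $X_\psi|1-\eta'|=d|1-\eta|$. Since $|1-\eta|\le|1+\eta|+2$,
\begin{equation}
X_h\ge\frac{(1-t)X_\psi-2d}{1+t}.
\label{triangle}
\end{equation}
At small $t$, a strong enhancement of $Z_c(3900)$ in $J/\psi\pi$ must therefore be accompanied by an enhancement in $h_c\pi$.

\section{Numerical results}

The relations above are exact for the interactions of Section II. To compare them with experiment we need ranges for the parameters and an approximate conversion of yields into couplings. No fit is made, and all numbers follow by direct substitution.

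We take $F(p)=1/(1+b^2p^2)$ and assume
\begin{equation}
0\le b\le1~{\rm GeV}^{-1},\qquad \re a_i\ge0,\qquad |a_i|\ge1~{\rm fm}.
\label{window}
\end{equation}
The sign reflects the position of both peaks above threshold. The central parameters of Refs.~\cite{JP} and \cite{DD} correspond to $|a_1|\approx1.0$ and $1.3$~fm. The condition on $|a_2|$ is not needed for the upper bounds on $X_\alpha$, which therefore also hold if $Z_c(4020)$ is only a cusp produced by weak attraction. The constants implied by Eq.~(\ref{window}) are derived in Appendix A.

\begin{table}[h]
\caption{Experimental inputs. Cross sections refer to $e^+e^-\to\pi^\pm Z_c^\mp$ followed by the decay shown. Errors are added in quadrature, and limits are at 90\% C.L.}\label{data}
\begin{ruledtabular}
\begin{tabular}{lcc}
quantity & value & Ref.\\ \hline
$Z_c(3900)\to D\bar D^*$, 4.23 GeV & $141.6\pm14.6$ pb & \cite{DD}\\
$Z_c(3900)\to J/\psi\pi$, 4.23 GeV & $21.8\pm4.5$ pb & \cite{JP}\\
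$Z_c(3900)\to h_c\pi$, 4.23 GeV & $<13$ pb & \cite{hc}\\
$Z_c(4020)\to D^*\bar D^*$, 4.26 GeV & $89\pm19$ pb & \cite{DsDs}\\
$Z_c(4020)\to D\bar D^*$, 4.26 GeV & $<15$ pb & \cite{DD}\\
$R'_h$ & $(8.9\pm2.6)\times10^{-2}$ & \cite{joint}\\
$R'_\psi$ & $(3.6\pm1.7)\times10^{-3}$ & \cite{joint}\\
\end{tabular}
\end{ruledtabular}
\end{table}

Let $R_c$ be the yield of $Z_c(3900)$ in channel $c$ relative to $D\bar D^*$, and $R'_c$ that of $Z_c(4020)$ relative to $D^*\bar D^*$. Table~\ref{data} gives $R_\psi=0.154\pm0.036$ and $R'_1<0.17$. We approximate each signal by one line shape common to its decay channels, as in a Flatt\'e analysis. Then
\begin{equation}
R_\alpha=\left|\frac{g_\alpha}{g_1}\right|^2\frac{\Phi_\alpha}{\bar k_1},\qquad
R'_\alpha=\left|\frac{g'_\alpha}{g'_2}\right|^2\frac{\Phi'_\alpha}{\bar k_2},\qquad
\frac{R_\alpha}{R'_\alpha}=\nu X_\alpha^2\,\frac{\Phi_\alpha}{\Phi'_\alpha}.
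\label{yield}
\end{equation}
Here $\bar k_i$ is the constituent momentum averaged over the line shape, and $\nu=\bar k_2/\bar k_1$. At the peak masses 3.887 and 4.024 GeV, Appendix B gives $\Phi_h/\Phi_h'=0.355$ and $\Phi'_\psi/\Phi_\psi=1.55$.

We take $\bar k_1=0.16$ GeV, the momentum near the peak. We let $\bar k_2$ range from its peak value of about 0.11 GeV up to 0.32 GeV, which corresponds to 50 MeV above threshold. Then $0.7\le\nu\le2$, and $\tau^2\approx R_1'\bar k_2/k$ gives $\tau\le0.32$.

To estimate $\zeta$ we set $G_\alpha=i\Phi_\alpha$ and absorb the real part into a constant $V$, following Ref.~\cite{Ye}. Equations (\ref{zeta}) and (\ref{yield}) give
\begin{equation}
|\zeta|\le\frac{\sqrt{\bar k_1\bar k_2}}{k}\sum_\alpha\sqrt{R_\alpha R'_\alpha}\,
\frac{|\Phi'_\alpha-\Phi_\alpha|}{\sqrt{\Phi_\alpha\Phi'_\alpha}} .
\end{equation}
The $h_c\pi$ and $J/\psi\pi$ channels contribute less than 0.05. We allow twice this amount, to leave room for others. The resulting bounds are listed in Table~\ref{bounds}.

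\begin{table}[h]
\caption{Allowed $X_\alpha$ for a vertex with $|\lambda_\alpha|=1$. The last column is the smallest $R'_\psi$ allowed for $b\le1$ GeV$^{-1}$ and $\nu\le2$. It carries the 23\% error of $R_\psi$.}\label{bounds}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$W$ & $\tau$ & Eqs. & $b\to0$ & $b\le1$ GeV$^{-1}$ & $10^3R'_\psi$\\ \hline
real, constant & $\le0.32$ & (\ref{pos}), (\ref{neg}) & 0.62--1.28 & 0.41--1.95 & $\ge31$\\
real, constant & any & (\ref{pos}), (\ref{neg}) & $\le1.47$ & $\le2.12$ & $\ge26$\\
absorptive, constant & any & (\ref{ceiling}) & $\le2.64$ & $\le3.75$ & $\ge8.4$\\
any, $|\zeta|\le0.1$ & $\le0.32$ & (\ref{general}) & 0.34--2.27 & 0.24--3.18 & $\ge11$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We first consider $h_c\pi$. For the masses used in Ref.~\cite{KeLi}, the P-wave phase space alone gives $\Phi_h'/\Phi_h=2.45$. The ratio 2.5 found there thus corresponds to the single point $X_h\approx1$, with equal couplings to the constituents. In general, Eq.~(\ref{yield}) gives at 4.23 GeV
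\begin{equation}
\sigma\big(e^+e^-\to\pi^\pm Z_c(3900)^\mp\to\pi^+\pi^-h_c\big)=(4.5\pm1.4)\,\nu X_h^2~{\rm pb}.
\label{pred}
\end{equation}
The first row of Table~\ref{bounds} turns the central value into $(1.7\hbox{--}7.4)\,\nu$ pb at zero range, and $(0.8\hbox{--}17)\,\nu$ pb for $b\le1$ GeV$^{-1}$. This prediction needs only $\lambda_h=1$. The limit of 13 pb lies far above the lower ends of these intervals. To exclude a spin-symmetric $h_c\pi$ vertex on its own, the limit would have to fall to about 0.5 pb, or 0.2 pb for the last row.

The situation is different for $J/\psi\pi$, where the data give
\begin{equation}
X_\psi\approx8.1/\sqrt\nu\ \ge5.7 .
\end{equation}
This exceeds every entry of Table~\ref{bounds}. The measured $R'_\psi$ falls short of the four lower limits by factors of about 9, 7, 2.4 and 3.3. With the experimental errors added in quadrature, the shortfalls are 3.7, 3.6, 1.9 and 2.5 standard deviations. These figures already use the least restrictive $b$ and $\nu$. The second and third do not use the limit on $Z_c(4020)\to D\bar D^*$, which was obtained with a fixed narrow line shape. Relaxing the condition on $a_1$ to $|a_1|\ge0.6$ fm raises the bound 2.12 only to 2.6.

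Both $\nu$ and $d$ cancel in the ratio $X_\psi/X_h$. The central values and the limit in Table~\ref{data} give $X_\psi/X_h>4.7$, whereas the assumptions of the first row allow at most 2.4.

We can also ask which vertex the data require. For real $W$, Eq.~(\ref{phase}) gives $|\lambda_\psi+\eta'|\ge|\lambda_\psi\cos\theta|$, and $\cos\theta\ge0.89$ for $\tau\le0.32$. At the central values Eq.~(\ref{X}) then implies
\begin{equation}
|\lambda_\psi|\le\frac{d}{X_\psi\cos\theta-dBt}\le0.31 ,
\end{equation}
to be compared with the HQSS value 1. Under the assumptions of the last row, $|\lambda_\psi+\eta'|\ge|\lambda_\psi|-t$ gives $|\lambda_\psi|\le0.66$.

Finally, suppose that both vertices are symmetric and that $V(E)$ is arbitrary. With $\tau\le0.32$, Eqs.~(\ref{triangle}) and (\ref{pred}) require an $h_c\pi$ cross section of at least 18 pb at zero range, which exceeds the limit. For $b\le1$ GeV$^{-1}$ they require at least 6 pb. This last number is sensitive to the input, and the bound disappears if $R'_\psi$ is twice its central value.

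\section{Conclusion and discussions}

We have replaced the single number for the $h_c\pi$ ratio of two unmixed molecules by the formula (\ref{exact}). It holds for any mixing and any spin symmetry breaking in a real constant separable potential. Unitarity limits the admixture in $Z_c(3900)$ and fixes its phase relative to the one in $Z_c(4020)$. The ratios of the couplings therefore remain bounded at any coupling strength, and an upper bound survives when absorption is included.

This changes the test proposed in Ref.~\cite{KeLi}. A limit of 13 pb on $Z_c(3900)\to h_c\pi$ needs no special explanation, and Eq.~(\ref{pred}) shows what sensitivity a real test requires. The difficulty lies in the weakness of $Z_c(4020)\to J/\psi\pi$. In the domain (\ref{window}), symmetry breaking in constant forces between the charmed mesons cannot reproduce its central value. The fit of Ref.~\cite{Ye} does not contradict this, since it also breaks the symmetry in the vertices and multiplies each spectrum by its own normalization factor.

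There are two natural ways to accommodate the data. The $D^*\bar D^*\to J/\psi\pi$ vertex may be much weaker than its spin partner. Alternatively, $Z_c(3900)$ may have a further component that decays directly into $J/\psi\pi$. A recent compositeness analysis also finds a need for additional components \cite{Chen}.

Our derivation assumes a separable S-wave interaction with a common form factor, and does not cover explicit pion exchange. The comparison with data further relies on Eq.~(\ref{window}) and on the approximation (\ref{yield}), applied to yields from different analyses. It is evidence against a spin-symmetric $J/\psi\pi$ transition, but not yet an exclusion. A joint amplitude analysis of the four final states would measure $X_h$, $X_\psi$ and $\tau$ directly and remove the need for Eq.~(\ref{yield}).

\appendix
\section{The vertex function}

For the Yamaguchi form $F(p)=1/(1+b^2p^2)$ \cite{Yamaguchi}, contour integration of Eq.~(\ref{loop}) gives $G(k)=1/[2b(1-ikb)^2]$. Hence $Q=4kb^2$ and $|G(k)|/F(k)=1/(2b)$. Equations (\ref{t})--(\ref{defs}) become
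\begin{align}
\sigma&=\frac1{k(a_1+2b)}-\frac{kb}2, &
\omega&=\frac\kappa k\Big(1+\frac{\kappa b}2\Big)+\frac1{k(a_2+2b)},\\
d&=\left|\frac{1+2b/a_1}{1+2b/a_2}\right|, &
t&=\frac{\tau}{|1+2b/a_2|}.
\end{align}
All of these have finite limits as $b\to0$. In the opposite limit $kb\gg1$, Eq.~(\ref{recip}) with $\zeta=0$ gives $\eta'\to-(\kappa/k)^2\eta\approx-\eta$, which is the mixing pattern of Ref.~\cite{Vol17}.

In the domain (\ref{window}) we have $1\le|1+2b/a_i|\le1.4$. Therefore
\begin{equation}
1/1.4\le d\le1.4,\qquad t\le\tau,\qquad |L_1L_2'|/Q\le1/k .
\end{equation}
Since $\kappa>k$ and $\re a_2\ge0$, we also have $\rho\ge1+kb/2$. The first term of $\sigma$ has a nonnegative real part and a modulus below 0.38, while $kb/2<0.265$. It follows that
\begin{equation}
K^2\le1+0.38^2+0.265^2<1.22,\qquad
B\le\frac{\sqrt{1+k^2b^2/4}+0.38}{1+kb/2}\le1.38 .
\end{equation}

For real $W$ one has $-kb/2\le\sigma\le0.38$. Then $B\le1.07$, $\epsilon\le0.26$ and $1+\sigma^2<2\rho$. It remains to bound the last member of Eq.~(\ref{pos}). For $\sigma\ge0$ its square is at most 2.15. For $\sigma=-y<0$ we use $\rho\ge1+y$ and $\epsilon\le y<0.265$, which give
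\begin{equation}
\frac{1+B^2}{1-\epsilon}\le\frac{2}{1-y^2}\Big(1+\frac{y^2}{1+y}\Big)<2.28 .
\end{equation}
At $b\to0$ one has $d=1$, $\epsilon=0$ and $K\le1.07$. With these constants the $t$-dependent bounds are monotonic for $t\le0.32$. Evaluating them at $t=0.32$ gives Table~\ref{bounds}.

\section{The effective vertices}

In terms of the spins of the heavy and light quark pairs, the two channels are \cite{Bondar,Vol17}
\begin{equation}
|1\rangle=\frac{|0_{c\bar c}\otimes1_{q\bar q}\rangle-|1_{c\bar c}\otimes0_{q\bar q}\rangle}{\sqrt2},\qquad
|2\rangle=\frac{|0_{c\bar c}\otimes1_{q\bar q}\rangle+|1_{c\bar c}\otimes0_{q\bar q}\rangle}{\sqrt2}.
\end{equation}
A transition that conserves the heavy quark spin connects $h_c\pi$ only to the first component and $J/\psi\pi$ only to the second. This gives Eq.~(\ref{hqss}). The reduced masses absorbed in our normalization would change $|\lambda_\alpha|$ by 2\%, which we count as part of the symmetry breaking in the vertex.

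Let $\vec Z$, $\vec h$ and $\vec\psi$ be the polarization vectors, and let $\vec q$ and $E_\pi$ be the pion momentum and energy. Parity and the soft pion theorem give the structures $(\vec Z\times\vec h)\cdot\vec q$ and $E_\pi\vec Z\cdot\vec\psi$ \cite{Bondar,Vol17}. We include these factors in the phase space, so that $\Phi_h\propto q^3$ and $\Phi_\psi\propto E_\pi^2q$. At 3.887 and 4.024 GeV the momenta are 318 and 449 MeV for $h_c\pi$, and 699 and 811 MeV for $J/\psi\pi$. Omitting the factor $E_\pi$ would lower the empirical $X_\psi$ by 13\%, which leaves it above all the bounds in Table~\ref{bounds}.

\begin{thebibliography}{99}
\bibitem{disc} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. Lett. {\bf 110}, 252001 (2013); Z.~Q.~Liu {\it et al.} [Belle], Phys. Rev. Lett. {\bf 110}, 252002 (2013).
\bibitem{JP} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. Lett. {\bf 119}, 072001 (2017) [arXiv:1706.04100].
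\bibitem{DD} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. D {\bf 92}, 092006 (2015) [arXiv:1509.01398].
\bibitem{hc} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. Lett. {\bf 111}, 242001 (2013) [arXiv:1309.1896].
\bibitem{DsDs} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. Lett. {\bf 112}, 132001 (2014) [arXiv:1308.2760].
\bibitem{joint} M.~Ablikim {\it et al.} [BESIII], arXiv:2603.05564.
\bibitem{Bondar} A.~E.~Bondar, A.~Garmash, A.~I.~Milstein, R.~Mizuk and M.~B.~Voloshin, Phys. Rev. D {\bf 84}, 054010 (2011) [arXiv:1105.4473].
\bibitem{Vol13} M.~B.~Voloshin, Phys. Rev. D {\bf 87}, 091501 (2013) [arXiv:1304.0380].
\bibitem{He} J.~He, X.~Liu, Z.~F.~Sun and S.~L.~Zhu, arXiv:1308.2999.
\bibitem{Li} G.~Li, Eur. Phys. J. C {\bf 73}, 2621 (2013) [arXiv:1304.4458].
\bibitem{Esposito} A.~Esposito, A.~L.~Guerrieri and A.~Pilloni, Phys. Lett. B {\bf 746}, 194 (2015).
\bibitem{KeLi} H.~W.~Ke and X.~Q.~Li, arXiv:1601.03575.
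\bibitem{Vol17} M.~B.~Voloshin, arXiv:1707.00565.
\bibitem{Mehen} T.~Mehen and J.~W.~Powell, Phys. Rev. D {\bf 84}, 114013 (2011) [arXiv:1109.3479].
\bibitem{Guo16} F.~K.~Guo {\it et al.}, Phys. Rev. D {\bf 93}, 074031 (2016) [arXiv:1602.00940].
\bibitem{Dong} X.~K.~Dong, F.~K.~Guo and B.~S.~Zou, Phys. Rev. Lett. {\bf 126}, 152001 (2021) [arXiv:2011.14517].
\bibitem{Zhang} Z.~H.~Zhang and F.~K.~Guo, arXiv:2407.10620.
\bibitem{Ye} Q.~Ye, Y.~Zhang, P.~Y.~Niu and Q.~Wang, arXiv:2601.03697.
\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. {\bf 73}, 1002 (1948); A.~I.~Baz', Sov. Phys. JETP {\bf 6}, 709 (1958).
\bibitem{Chen} Y.~H.~Chen, M.~L.~Du and F.~K.~Guo, arXiv:2604.25607.
\bibitem{Yamaguchi} Y.~Yamaguchi, Phys. Rev. {\bf 95}, 1628 (1954).
\end{thebibliography}
\end{document}
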